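\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Hyp}{\mathbb H}

\begin{document}

\title[Moebius embeddings in positive codimension]{Moebius embeddings and the marked length spectrum in positive codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An embedding between boundaries of CAT(-1) spaces is called Moebius if it preserves cross-ratios. Bourdon proved that every Moebius embedding of the boundary of a rank one symmetric space of maximal curvature $-1$ extends to an isometric embedding of the space. We consider the question of which other complete simply connected manifolds of curvature at most $-1$ have this extension property.

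We show that the property fails as soon as there is one point at which all sectional curvatures are less than $-1$. In particular the hyperbolic plane is the only surface which has it. In every higher dimension we give non-symmetric manifolds which do have it.

We also show that for the universal cover of any closed manifold $M$ of curvature less than $-1$ the property fails equivariantly, with a Riemannian manifold as target. Thus marked length spectrum rigidity is false in positive codimension: there are deformations of negatively curved metrics on a larger manifold $N$ which preserve the lengths of all closed geodesics coming from $M$, and which destroy the totally geodesic copy of $M$ in $N$. For surfaces $N$ can be taken to have dimension four, and for suitable $M$ of any dimension $N$ can be taken to be closed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The metric of a CAT(-1) space determines a cross-ratio on its boundary at infinity, and it is natural to ask how much of the space can be recovered from it. An embedding $f : \partial X \to \partial Y$ between two such boundaries is called {\it Moebius} if it preserves cross-ratios. Boundary maps of isometric embeddings are Moebius, and the problem is whether there are any others. It has been studied both with and without a group action. For equivariant maps it is a form of the rigidity problem for the {\it marked length spectrum}, the function which gives the length of the closed geodesic in each free homotopy class. When $X$ and $Y$ both cover closed manifolds, it is equivalent to the conjecture of Burns and Katok \cite{burnskatok} that this function determines the metric.

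\medskip

Let us call a complete simply connected Riemannian manifold with sectional curvatures at most $-1$ a {\it CAT(-1) manifold}. We say that such a manifold $X$ has the {\it extension property} if, for every proper CAT(-1) space $Y$, every Moebius embedding $\partial X \to \partial Y$ is the boundary map of an isometric embedding $X \to Y$. Bourdon \cite{bourdon2} proved that a rank one symmetric space whose maximal sectional curvature is $-1$ has this property. The question of extending Moebius embeddings for other spaces $X$ is raised by Biswas in \cite[Section 1]{biswas1}.

\medskip

Most of what is known goes in the direction of rigidity. A Moebius homeomorphism between boundaries of proper, geodesically complete CAT(-1) spaces extends to a $(1,\log 2)$-quasi-isometry, and to an isometry if the spaces are trees \cite{biswas1}; see \cite{biswas2}, \cite{incerti} for refinements. Moebius homeomorphisms between boundaries of surfaces, and of compactly supported deformations of a manifold, are treated in \cite{biswas4}, \cite{biswas3}. For closed manifolds the Burns-Katok conjecture holds in dimension two \cite{otal}, \cite{croke}, when one metric is locally symmetric \cite{hamenstadt}, \cite{bcg}, along deformations \cite{guilleminkazhdan}, \cite{crokesharafutdinov}, and for nearby metrics \cite{guillarmoulefeuvre}.

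\medskip

In the opposite direction, the closest earlier work is that of Monod and Py \cite{monodpy}. For $0<t<1$ they study an action of the isometry group of $\Hyp^n$ on infinite-dimensional hyperbolic space which multiplies translation lengths by $t$, and which preserves a proper convex subset. One can read off from this that real hyperbolic space of curvature $-t^{-2}$ does not have the extension property. The construction comes from representation theory, so it depends on the homogeneity of $X$, and it does not give a finite-dimensional manifold as target.

\medskip

We show that the failure is general, and that it can be produced locally:

\begin{theorem} \label{local} Let $X$ be a CAT(-1) manifold of dimension $n \geq 2$, and suppose that at some point $p \in X$ all sectional curvatures are less than $-1$. Then there are a proper CAT(-1) space $Y$ and a Moebius homeomorphism $\partial X \to \partial Y$ such that $X$ admits no isometric embedding into $Y$. The space $Y$ is obtained by modifying $X$ in an arbitrarily small ball around $p$.
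\end{theorem}

Together with Bourdon's theorem, this answers the question completely for surfaces and for symmetric spaces:

\begin{cor} \label{converse} A CAT(-1) manifold of dimension two has the extension property if and only if it is isometric to the hyperbolic plane. A rank one symmetric space with sectional curvatures at most $-1$ has the extension property if and only if its maximal sectional curvature is $-1$.
\end{cor}

In higher dimensions the property does not characterize symmetric spaces, so the hypothesis of Theorem \ref{local} cannot be replaced by the absence of symmetry:

\begin{theorem} \label{warped} Let $(X_0,g_0)$ be any CAT(-1) manifold of dimension at least two. Then $X = \R \times X_0$, with the metric $dt^2 + \cosh^2(t)\, g_0$, is a CAT(-1) manifold with the extension property.
\end{theorem}

The space $Y$ of Theorem \ref{local} is singular. When the curvature is less than $-1$ everywhere and $X$ covers a closed manifold, we obtain a Riemannian target and an equivariant map. Since metrics can be rescaled, the next theorem applies to every closed negatively curved manifold.

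\begin{theorem} \label{smooth} Let $(M,g)$ be a closed Riemannian manifold of dimension $n \geq 2$ with sectional curvatures less than $-1$, and let $X$ be its universal cover. There is a manifold $N$ of dimension $\frac12 n(n+3) - 1$, containing $M$ as a deformation retract, and a smooth family $(G_s)_{0 \leq s \leq s_0}$, $s_0>0$, of complete metrics on $N$ with the following properties. The metrics agree outside a compact set, their sectional curvatures are bounded and less than $-1$, and, writing $Y_s$ for the universal cover of $(N,G_s)$:

\smallskip

\noindent (1) For $s = 0$ the submanifold $M$ is totally geodesic, with induced metric $g$.

\smallskip

\noindent (2) For every $s$, the inclusion of $M$ induces a Moebius embedding $f_s : \partial X \to \partial Y_s$, and each closed geodesic of $(M,g)$ has the same length as the closed $G_s$-geodesic homotopic to it.

\smallskip

\noindent (3) For $s > 0$, the geodesics of $Y_s$ joining distinct pairs of points of $f_s(\partial X)$ are pairwise disjoint. The map $f_s$ does not extend to an isometric embedding, and the inclusion of $M$ is not homotopic to a totally geodesic immersion into $(N,G_s)$.
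\end{theorem}

For example, the marked length spectrum of any closed negatively curved surface is also that of a negatively curved $4$-manifold in which the surface has no totally geodesic representative. The same phenomenon occurs inside closed manifolds:

\begin{theorem} \label{closed} For every $n \geq 2$ there is a closed hyperbolic $n$-manifold $M$ such that the following holds. For every metric $g$ on $M$ with sectional curvatures less than $-1$, there are a closed manifold $N$ containing $M$ as a $\pi_1$-injective submanifold, and a smooth family $(G_s)_{0 \leq s \leq s_0}$, $s_0>0$, of metrics on $N$ with sectional curvatures less than $-1$, for which (1), (2) and (3) of Theorem \ref{smooth} hold.
\end{theorem}

Theorems \ref{local}, \ref{smooth} and \ref{closed} rest on one construction, which has two steps. The first is to pull apart the geodesics through a point without changing their lengths. For a unit vector $v$, let $Z(v)$ be the normalized trace-free part of $v \otimes v$. For a fixed trace-free symmetric tensor $\zeta$, the function
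$$
v \mapsto |\zeta - Z(v)|^2
$$
on the unit sphere is the restriction of a nonnegative {\it quadratic} form. Adding this form to the horizontal part of a connection metric on the bundle of such tensors gives a Riemannian metric for which the projection to $X$ does not increase lengths. Each geodesic $\gamma$ of $X$ keeps its length when lifted to the curve $Z(\dot\gamma)$, and distinct geodesics have disjoint lifts.

\medskip

The second step is to control the curvature. We show that the bound $-1$ survives if the fibres are small and the added form is weighted heavily enough, and that this remains true when the size of the fibres tends to zero at the boundary of a ball. Negatively curved connection metrics on vector bundles were constructed by Anderson \cite{anderson}. The passage to closed manifolds uses slow interpolation of metrics in a wide tube, as in Gromov-Thurston \cite{gromovthurston} and Farrell-Jones \cite{farrelljones}, together with a congruence argument going back to Millson \cite{millson}.

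\medskip

Our examples have codimension at least two. They do not bear on the Burns-Katok conjecture itself, and we do not know whether codimension one is possible. Nor do we determine all the manifolds of dimension at least three which have the extension property.

\medskip

Section 2 contains the facts about CAT(-1) spaces which we use, and a criterion for a boundary map to be Moebius. In section 3 we define the metrics on the bundle of trace-free tensors and estimate their curvature. Section 4 shows how to extend a compact manifold with convex boundary to a complete one. The theorems are proved in section 5.

\section{Moebius maps and lifts of geodesics}

We refer to \cite{bourdon1} and \cite{bridsonhaefliger} for the basic theory. Let $X$ be a proper CAT(-1) space. Two distinct points $\xi,\eta \in \partial X$ are joined by a unique bi-infinite geodesic $(\xi,\eta)$. Hence a closed convex subset of $X$ contains the geodesic joining any two of its points at infinity. If $\gamma_1,\gamma_2$ are unit speed rays with the same endpoint, then $d(\gamma_1(t),\gamma_2(t+t_0)) \to 0$ as $t \to +\infty$, for some constant $t_0$.

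\medskip

The visual metric based at $x \in X$ is
$$
\rho_x(\xi,\eta) = \lim \exp \tfrac12\big(d(a,b) - d(x,a) - d(x,b)\big),
$$
where $a,b$ tend to $\xi,\eta$ along geodesic rays.

\begin{definition} The cross-ratio of four distinct points of $\partial X$ is
\begin{align*}
[\xi,\xi',\eta,\eta'] &= \frac{\rho_x(\xi,\eta)\rho_x(\xi',\eta')}{\rho_x(\xi,\eta')\rho_x(\xi',\eta)} \\
&= \lim \exp \tfrac12\big(d(a,b)+d(a',b')-d(a,b')-d(a',b)\big),
\end{align*}
where $a,a',b,b'$ tend to $\xi,\xi',\eta,\eta'$ along geodesic rays. A topological embedding between boundaries is Moebius if it preserves cross-ratios.
\end{definition}

The result of Bourdon mentioned above is the following.

\begin{theorem}[\cite{bourdon2}] \label{bourdon} Let $X$ be a rank one symmetric space of noncompact type with maximal sectional curvature $-1$, and let $Y$ be a CAT(-1) space. Every Moebius embedding $\partial X \to \partial Y$ is the boundary map of an isometric embedding $X \to Y$.
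\end{theorem}

A Riemannian manifold with sectional curvatures at most $-1$ is locally CAT(-1). So is a domain in it with strictly convex boundary, equipped with its length metric, since the domain meets small balls in convex sets. We will also use Theorems II.4.1 and II.3.9 and Proposition II.4.14 of \cite{bridsonhaefliger}, in the following form.

\begin{prop} \label{facts} (1) A complete, simply connected, locally CAT(-1) length space is CAT(-1).

\smallskip

\noindent (2) If a sequence of CAT(-1) metrics on a set converges pointwise to a pseudo-metric whose associated metric space is a complete length space, then that space is CAT(-1).

\smallskip

\noindent (3) A locally isometric embedding between complete, connected, locally CAT(-1) length spaces is $\pi_1$-injective, and lifts to an isometric embedding of the universal covers.
\end{prop}

Our Moebius maps all come from the next lemma.

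\begin{lemma} \label{lifting} Let $X$ be a CAT(-1) manifold, $Y$ a proper CAT(-1) space, and $\pi : Y \to X$ a $1$-Lipschitz map whose fibres have uniformly bounded diameter. Suppose that for every unit speed geodesic $\gamma : \R \to X$ there is a $1$-Lipschitz curve $\hat\gamma : \R \to Y$ with $\pi \circ \hat\gamma = \gamma$. Then each $\hat\gamma$ is a unit speed geodesic, and there is a Moebius homeomorphism $f : \partial X \to \partial Y$ with $f(\gamma(\pm\infty)) = \hat\gamma(\pm\infty)$ for all $\gamma$.
\end{lemma}

\noindent{\bf Proof:} We have $|t-t'| = d(\gamma(t),\gamma(t')) \leq d(\hat\gamma(t),\hat\gamma(t')) \leq |t-t'|$, so $\hat\gamma$ is a geodesic. Let $C$ bound the diameters of the fibres. Lifting a geodesic through $\pi(y)$ and $\pi(y')$ gives
$$
d(\pi(y),\pi(y')) \leq d(y,y') \leq d(\pi(y),\pi(y')) + 2C.
$$
Thus $\pi$ is a surjective quasi-isometry and induces a homeomorphism $\partial Y \to \partial X$. Let $f$ be its inverse. Then $f(\gamma(\pm\infty)) = \hat\gamma(\pm\infty)$.

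\medskip

For each $\xi \in \partial X$ fix a geodesic $\gamma_\xi$ with $\gamma_\xi(+\infty) = \xi$. Given $\xi \neq \eta$, let $\gamma$ be a geodesic from $\eta$ to $\xi$. There are constants $t_1,t_2$ such that, as $t \to +\infty$,
$$
d\big(\hat\gamma_\xi(t),\hat\gamma(t+t_1)\big) \to 0, \qquad d\big(\hat\gamma_\eta(t),\hat\gamma(-t+t_2)\big) \to 0 .
$$
Applying $\pi$, the same holds in $X$ with the same constants. Hence the two distances $d(\hat\gamma_\xi(t),\hat\gamma_\eta(t))$ and $d(\gamma_\xi(t),\gamma_\eta(t))$ are both equal to $2t+t_1-t_2+o(1)$, and their difference tends to zero. By the second formula for the cross-ratio, $f$ is Moebius. $\diamond$

\section{Metrics on the bundle of trace-free tensors}

Let $(X,g)$ be a complete Riemannian manifold of dimension $n \geq 2$; in this section it need not be simply connected. Let $S$ be the bundle of trace-free symmetric $(0,2)$-tensors, with the inner product and connection induced by $g$. Its rank is $\frac12 n(n+1)-1$. Let $E = S \oplus E'$, where $E'$ is an auxiliary Euclidean bundle with a metric connection. We will take $E'=0$ except in the proof of Theorem \ref{closed}. We write $\pi : E \to X$ for the projection, $D$ for the connection of $E$, and $\Omega$ for its curvature, and we put
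$$
E_r = \{ \zeta \in E : |\zeta| \leq r \}.
$$
A tangent vector to $E$, given as the velocity of a curve $\zeta(t)$, is determined by the velocity $w$ of $\pi(\zeta(t))$ together with the covariant derivative $D\zeta$. For vectors in a Euclidean space we write $|\sigma \wedge \tau|^2 = |\sigma|^2|\tau|^2 - \langle \sigma,\tau\rangle^2$.

\medskip

For $w \in TX$ let
$$
Z(w) = \sqrt{\frac{n}{n-1}}\Big(w^\flat \otimes w^\flat - \frac1n |w|^2 g\Big) \in S .
$$
This is quadratic in $w$, and $|Z(w)| = |w|^2$. It is parallel along a curve whenever $w$ is. On unit vectors it induces the Veronese embedding of the projective space of $T_xX$ into $S_x$. In particular, for $s>0$ the set
\begin{equation} \label{veronese}
V_s = \{ sZ(v) : v \in TX,\ |v| = 1 \}
\end{equation}
is a submanifold of $E$ of dimension $2n-1$.

\medskip

For $0 \leq s \leq 1$ and $\zeta \in E_x$ (the fibre over $x$) consider the quadratic form on $T_xX$ given by
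$$
q^s_\zeta(w) = (s^2+|\zeta|^2)|w|^2 - 2s\langle \zeta, Z(w)\rangle .
$$
It is nonnegative, because for unit vectors $v$ we have
\begin{equation} \label{square}
q^s_\zeta(v) = |\zeta - sZ(v)|^2 .
\end{equation}

\begin{definition} Given constants $L \geq 1$, $0 < \delta \leq 1$ and a smooth function $h : X \to [0,\frac12]$, put
$$
\chi = \delta e^{-1/h}, \qquad \lambda = L h^{-4},
$$
and define a quadratic form on the tangent spaces of $E$ by
\begin{equation} \label{metric}
G^s = |w|^2 + \chi^2\lambda\, q^s_\zeta(w) + \chi^2|D\zeta|^2 + \chi^4|\zeta \wedge D\zeta|^2 ,
\end{equation}
where $\chi$ and $\chi^2\lambda$ are taken to be zero at points where $h = 0$.
\end{definition}

The form $G^s$ is smooth. It is a Riemannian metric over $\{h>0\}$ and equals $\pi^*g$ over $\{h = 0\}$. Both $\chi$ and $\chi^2\lambda$ are nondecreasing functions of $h \in [0,\frac12]$, so $G^s$ is nondecreasing in $h$. The last term in (\ref{metric}) serves only to make the fibres negatively curved.

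\begin{lemma} \label{tight} The projection $\pi$ does not increase the lengths of curves, and any two points in a fibre of $E_r$ are joined in that fibre by a curve of length at most $2r$. If $\gamma$ is a unit speed geodesic of $X$, then the curve $\hat\gamma(t) = sZ(\dot\gamma(t))$ has unit speed.
\end{lemma}

\noindent{\bf Proof:} The last three terms of (\ref{metric}) are nonnegative, and the segment from $0$ to $\zeta$ has length $\chi|\zeta| \leq |\zeta|$. Along $\hat\gamma$ we have $D\zeta = 0$, and $q^s_\zeta(w) = 0$ by (\ref{square}). $\diamond$

\begin{lemma} \label{convex} If $h>0$ and $r > s$, then the boundary of $E_r$ is strictly convex.
\end{lemma}

\noindent{\bf Proof:} Let $\mathcal E$ be the vector field generating the dilations $\zeta \mapsto e^t\zeta$. Then
$$
G^s(\mathcal E,\cdot) = \chi^2\langle \zeta,D\zeta\rangle = \tfrac12\chi^2\, d|\zeta|^2 ,
$$
so $\mathcal E$ is an outward normal to $\partial E_r$. The second fundamental form is therefore a positive multiple of the restriction of the Lie derivative
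$$
\tfrac12 \mathcal L_{\mathcal E} G^s = \chi^2\lambda\big(|\zeta|^2|w|^2 - s\langle\zeta,Z(w)\rangle\big) + \chi^2|D\zeta|^2 + 2\chi^4|\zeta\wedge D\zeta|^2 .
$$
Since $|Z(w)| = |w|^2$, this is positive definite when $|\zeta|>s$. $\diamond$

\medskip

To compute curvatures, suppose $h>0$ and fix $x_0 \in X$. Take normal coordinates $x$ centred at $x_0$, and trivialize $E$ by parallel transport along radial geodesics. Then $D = d+\omega$, where $\omega_x(a) = \frac12\Omega_{x_0}(x,a) + O(|x|^2)$. Put $\chi_0 = \chi(x_0)$ and $\bar\chi = \chi/\chi_0$, and use $z = \chi_0\zeta$ as the fibre coordinate. In the coordinates $(x,z)$ we have
\begin{align}
G^0 &= g + \bar\chi^2\lambda|z|^2 g + \bar\chi^2|Dz|^2 + \bar\chi^4|z\wedge Dz|^2, \label{model} \\
G^s - G^0 &= \bar\chi^2\lambda\big(s^2\chi_0^2\, g - 2s\chi_0\langle z,Z(\cdot)\rangle\big). \label{difference}
\end{align}
At the origin $(0,0)$ the metric $G^0$ is the Euclidean metric on $T_{x_0}X \oplus E_{x_0}$.

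\begin{lemma} \label{formula} Let $u = (a,\sigma)$ and $v = (b,\tau)$ be tangent vectors at the origin, and put $\mu = a\otimes\tau - b\otimes\sigma$. Let $H$ be the quadratic form on $T_{x_0}X\otimes E_{x_0}$ obtained from $\chi^{-1}\nabla^2\chi$ and the inner product of $E_{x_0}$. The curvature tensor of $G^0$ at the origin satisfies
\begin{align*}
R(u,v,v,u) = {}& R_g(a,b,b,a) - \lambda|\mu|^2 - H(\mu) \\
& - \big(3+|d\log\chi|^2\big)|\sigma\wedge\tau|^2 - 3\langle\Omega(a,b)\sigma,\tau\rangle .
\end{align*}
\end{lemma}

\noindent{\bf Proof:} Up to terms vanishing to third order at the origin, (\ref{model}) is the sum of the warped product $g + \bar\chi^2|dz|^2$ and the three forms
$$
P_1 = \lambda(x_0)|z|^2|dx|^2, \qquad P_2 = |z\wedge dz|^2, \qquad P_3 = \langle\Omega_{x_0}(x,dx)z,dz\rangle .
$$
By the formula of Bishop and O'Neill \cite{bishoponeill}, the warped product contributes
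$$
R_g(a,b,b,a) - H(\mu) - |d\log\chi|^2|\sigma\wedge\tau|^2 .
$$
Adding to a metric a symmetric form $P$ which vanishes at a point together with its first derivatives changes $R(u,v,v,u)$ at that point by
$$
\partial_u\partial_v P(u,v) - \tfrac12\partial_u^2 P(v,v) - \tfrac12\partial_v^2 P(u,u).
$$
For $P_1$ this equals
$$
\lambda\big(2\langle a,b\rangle\langle\sigma,\tau\rangle - |\sigma|^2|b|^2 - |\tau|^2|a|^2\big) = -\lambda|\mu|^2 .
$$
For $P_2$ each of the three terms equals $-|\sigma\wedge\tau|^2$. For $P_3$ each of them equals $-\langle\Omega(a,b)\sigma,\tau\rangle$, because $\Omega$ is skew in both pairs of arguments. $\diamond$

\medskip

We say that $X$ and $E$ have {\it bounded geometry} if their curvature tensors are bounded, together with all their covariant derivatives. The point of the next estimate is that it requires no lower bound on $h$.

\begin{prop} \label{curvature} Suppose that $X$ and $E$ have bounded geometry, and that the sectional curvatures of $X$ are at most $-\kappa$, where $\kappa>1$. For every $A_0>0$ there are constants $L,\delta$ such that, for all $s \in [0,1]$ and all smooth $h : X \to (0,\frac12]$ with $|\nabla h|, |\nabla^2 h| \leq A_0$, the sectional curvatures of $G^s$ on $E_3$ are less than $-1$.
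\end{prop}

\noindent{\bf Proof:} We may assume $\kappa \leq 3$. We first choose $L$, by considering $G^0$ along the zero section. In the notation of Lemma \ref{formula},
$$
|u\wedge v|^2 = |a\wedge b|^2 + |\mu|^2 + |\sigma\wedge\tau|^2 .
$$
None of the three terms on the right changes when a multiple of $u$ is added to $v$. In comparing them we may therefore assume $\langle a,b\rangle = 0$, and then
$$
|\mu|^2 = |a|^2|\tau|^2 + |b|^2|\sigma|^2 \geq 2\,|a\wedge b|\,|\sigma\wedge\tau| .
$$
It follows that $|\langle\Omega(a,b)\sigma,\tau\rangle| \leq \frac12\|\Omega\|\,|\mu|^2$, where $\|\Omega\|$ is the supremum of the left hand side over unit vectors. Since $\log\chi = \log\delta - 1/h$, we also have $|H(\mu)| \leq C_1h^{-4}|\mu|^2$, with $C_1$ depending only on $A_0$. Fix $L = 3 + \frac32\|\Omega\| + C_1$. Then Lemma \ref{formula} gives, for every $\delta$,
\begin{equation} \label{zerosection}
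R(u,v,v,u) \leq -\kappa|a\wedge b|^2 - 3|\mu|^2 - 3|\sigma\wedge\tau|^2 \leq -\kappa|u\wedge v|^2 .
\end{equation}

\medskip

We now choose $\delta$. Below, $C$ and $j$ denote constants which may increase from line to line, and which are independent of $x_0$, $h$, $s$ and $\delta$. Put $h_0 = h(x_0)$. A point of $E_3$ over $x_0$ has coordinates $(0,z)$ with $|z| \leq 3\chi_0$.

By bounded geometry, the $2$-jets at $x=0$ of the coefficients of $g$, $\omega$ and $Z$ are bounded by $C$. The $2$-jets of $\bar\chi$ and $\lambda$ are bounded by $Ch_0^{-j}$. The coefficients of (\ref{model}) and (\ref{difference}) are polynomials in $z$ of degree at most four, and each term of (\ref{difference}) contains a factor $\chi_0$. Hence the $2$-jet of $G^0$ at $(0,0)$ is bounded by $Ch_0^{-j}$, and the $2$-jet of $G^s$ at $(0,z)$ differs from it by at most $C\chi_0h_0^{-j}$.

For each fixed $j$,
$$
\chi_0h_0^{-j} = \delta\, h_0^{-j}e^{-1/h_0} \leq C\delta .
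$$
So for small $\delta$ the matrix of $G^s$ at $(0,z)$ is within $C\delta \leq \frac12$ of the identity. The curvature tensor is a polynomial in the $2$-jet of the metric and in the inverse of its matrix. Therefore the curvature tensors of $G^s$ at $(0,z)$ and of $G^0$ at $(0,0)$ also differ by at most $C\chi_0h_0^{-j} \leq C\delta$. By (\ref{zerosection}), the sectional curvatures of $G^s$ at $(0,z)$ are at most $(-\kappa + C\delta)/(1+C\delta)$, which is less than $-1$ when $\delta$ is small enough. $\diamond$

\section{Extension across a convex boundary}

Let $\Sigma$ be a closed manifold with a family of metrics $k_r$, and let $A = \frac12k_r^{-1}\partial_rk_r$. For a function $\varphi = \varphi(r)$ consider the metric $dr^2 + e^{2\varphi}k_r$. Every tangent plane is spanned by vectors $w$ and $\cos\theta\,\partial_r + \sin\theta\, e^{-\varphi}u$, where $u,w$ are tangent to $\Sigma$ and orthonormal for $k_r$ (when $\dim\Sigma = 1$, take $\theta = 0$ and omit $u$). The level sets of $r$ have shape operator $A+\varphi'$. By the Riccati, Gauss and Codazzi equations, the curvature of this plane is
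\begin{equation} \label{warp}
K = -(\varphi')^2 - \varphi''\cos^2\theta - \varphi'\,T_1 + T_2 + e^{-\varphi}T_3 + e^{-2\varphi}T_4 .
\end{equation}
Here, with all inner products taken in $k_r$,
\begin{align*}
T_1 &= 2\cos^2\theta\,\langle Aw,w\rangle + \sin^2\theta\,\big(\langle Au,u\rangle + \langle Aw,w\rangle\big), \\
T_2 &= -\cos^2\theta\,\langle(\partial_rA+A^2)w,w\rangle - \sin^2\theta\,\big(\langle Au,u\rangle\langle Aw,w\rangle - \langle Au,w\rangle^2\big), \\
T_4 &= \sin^2\theta\; K_{k_r}(u,w),
\end{align*}
and $T_3$ is the Codazzi term, which is bounded by a constant multiple of $|\nabla^{k_r}A|$. None of the $T_i$ depends on $\varphi$.

\begin{lemma} \label{extension} Let $W$ be a compact Riemannian manifold with strictly convex boundary $\Sigma$ and sectional curvatures less than $-1$. Its metric extends to a complete metric of bounded geometry on $W\cup(\Sigma\times[0,\infty))$, with sectional curvatures at most $-\kappa$ for some $\kappa>1$. For $r \geq 1$ this metric has the form $dr^2 + e^{2cr}k$, where $c>1$ is a constant and $k$ is a metric on $\Sigma$.
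\end{lemma}

\noindent{\bf Proof:} Extend the metric slightly beyond $\Sigma$, and write it in Fermi coordinates as $dr^2+k_r$, $0\leq r\leq r_1<1$. For small $r_1$ and $\epsilon>0$ we may assume that on this collar $A$ is positive definite and the curvature is at most $-1-2\epsilon$. Thus $T_1 \geq 0$ and $T_2+T_3+T_4 \leq -1-2\epsilon$ there. Continue the family $k_r$ smoothly to all $r \geq 0$, making it constant for $r \geq 1$, and let $C$ bound all the $|T_i|$.

Choose $c>1$ with $-c^2 + Cc + 3C \leq -2$. Then choose $0<r_2 \leq r_1$ with $3Ccr_2 \leq \epsilon$. Let $\varphi$ be a smooth convex function which vanishes near $r=0$ and satisfies $\varphi' = c$ for $r \geq r_2$, and give $\Sigma\times[0,\infty)$ the metric $dr^2+e^{2\varphi}k_r$. For $r \leq r_2$ we have $0 \leq \varphi \leq cr_2$, so by (\ref{warp})
$$
K \leq T_2+T_3+T_4 + 3C\varphi \leq -1-\epsilon .
$$
For $r \geq r_2$ the same formula gives $K \leq -c^2+Cc+3C \leq -2$. For $r \geq 1$ the metric has the stated form. In particular it is conformally compact, hence complete and of bounded geometry. $\diamond$

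\begin{lemma} \label{interpolation} Let $c>1$ and let $k$ be a metric on $\Sigma$. Let $k'_r$ be a smooth family of metrics which converges in $C^\infty$ to a metric as $r\to\infty$, and whose first two $r$-derivatives tend to zero in $C^\infty$. For large $T$ there is a metric on $\Sigma\times[T,2T]$, with sectional curvatures less than $-1$, which equals $dr^2+e^{2cr}k$ near $r=T$ and $dr^2+e^{2cr}k'_r$ near $r=2T$.
\end{lemma}

\noindent{\bf Proof:} Fix a smooth function $\beta : [1,2]\to[0,1]$ equal to $0$ near $1$ and to $1$ near $2$. Take $\varphi = cr$ and
$$
k_r = (1-\beta(r/T))\,k + \beta(r/T)\,k'_r .
$$
As $T\to\infty$, the terms $T_1,T_2$ tend to zero uniformly and $T_3,T_4$ remain bounded. By (\ref{warp}) the curvature tends uniformly to $-c^2$. $\diamond$

\section{Proofs of theorems}

\subsection{Modification in a ball}

\mbox{}

\medskip

\noindent{\bf Proof of Theorem \ref{local}:} Let $B_1$ be a closed ball around $p$ on which the sectional curvatures are less than $-1$, and let $B$ be the concentric open ball of half the radius. Let $\psi : X\to[0,\frac14]$ be a smooth function which is positive exactly on $B$. Throughout this proof $s=1$ and $E'=0$.

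\medskip

The boundary of $B_1$ is strictly convex. By Lemma \ref{extension}, $B_1$ is also a domain in a complete manifold $X'$, diffeomorphic to $\R^n$, which has bounded geometry and sectional curvatures at most $-\kappa<-1$. We regard $\psi$ as a function on $X'$ as well, equal to zero outside $B$. By Proposition \ref{curvature} there are constants $L,\delta$ which work on $X'$ for all the functions $h = \psi+\epsilon$, $0<\epsilon\leq\frac14$. We fix these constants.

\medskip

Let $d_\epsilon$ be the length metric defined by $G^1$, with $h = \psi+\epsilon$, on the disc bundle $E_2$ over $X'$. This space is simply connected. It is complete, since $\pi$ is proper and $1$-Lipschitz. It is locally CAT(-1) by Proposition \ref{curvature} and Lemma \ref{convex}. Hence it is CAT(-1).

\medskip

Now let $d_0$ be the length pseudo-metric defined by $G^1$ with $h=\psi$, and let $Y'$ be the associated metric space. Recall that $G^1 \geq \pi^*g$, with equality over the complement of $B$, and that $G^1$ is positive definite over $B$. So two distinct points are at $d_0$-distance zero exactly when they lie in the same fibre over a point outside $B$. The map $\pi$ descends to a $1$-Lipschitz map on $Y'$. It follows that the continuous surjection $E_2\to Y'$ is proper. Thus $Y'$ is a proper length space and carries the quotient topology.

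As $\epsilon$ decreases to zero, the quadratic forms decrease to the one with $h=\psi$. Therefore $d_\epsilon \geq d_0$, and the length of each fixed piecewise smooth curve converges. This gives $d_\epsilon\to d_0$ pointwise, and $Y'$ is CAT(-1) by Proposition \ref{facts}(2).

\medskip

Define $Y$ in the same way as $Y'$, with the same $\psi,L,\delta$, but starting from the bundle $E_2$ over $X$. It is again a proper length space, with a $1$-Lipschitz projection $\pi : Y\to X$. Over the interior of $B_1$ it is locally isometric to $Y'$. Over the complement of the closure of $B$, the map $\pi$ is a bijective local isometry. Hence $Y$ is locally CAT(-1). The maps $\zeta\mapsto t\zeta$, $0\leq t\leq1$, descend to a deformation retraction of $Y$ onto the zero section, so $Y$ is simply connected. By Proposition \ref{facts}(1), $Y$ is CAT(-1).

\medskip

By Lemma \ref{tight}, the hypotheses of Lemma \ref{lifting} hold with $\hat\gamma = Z(\dot\gamma)$. We obtain a Moebius homeomorphism $\partial X\to\partial Y$, and each $\hat\gamma$ is a bi-infinite geodesic of $Y$.

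\medskip

Suppose $F : X\to Y$ were an isometric embedding. Its boundary map is a continuous injection between spheres of dimension $n-1\geq1$, so it is onto. The closed convex set $F(X)$ then contains every bi-infinite geodesic of $Y$, and in particular every $\hat\gamma$. Thus it contains the part of the manifold $V_1$ of (\ref{veronese}) which lies over $B$. This is a manifold of dimension $2n-1>n$, which cannot embed topologically in the $n$-manifold $F(X)$. $\diamond$

\medskip

\noindent{\bf Proof of Corollary \ref{converse}:} The sufficiency of both conditions is Theorem \ref{bourdon}. A CAT(-1) surface other than the hyperbolic plane has a point of curvature less than $-1$. In a symmetric space with maximal curvature less than $-1$, every point satisfies the hypothesis of Theorem \ref{local}. In both cases that theorem shows that the extension property fails. $\diamond$

\subsection{Warped products}

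\mbox{}

\medskip

\noindent{\bf Proof of Theorem \ref{warped}:} Planes containing $\partial_t$ have curvature $-1$. A plane tangent to $X_0$, of $g_0$-curvature $K_0$, has curvature $(K_0-\sinh^2t)/\cosh^2t \leq -1$. Every sectional curvature is a convex combination of two such values, so $X$ is a CAT(-1) manifold. For each bi-infinite geodesic $\gamma$ of $X_0$, the set $H_\gamma = \R\times\gamma(\R)$ is a totally geodesic hyperbolic plane of curvature $-1$. Any two points of $X$ lie in a common $H_\gamma$, and hence so does every geodesic.

\medskip

Let $f : \partial X\to\partial Y$ be a Moebius embedding. By Theorem \ref{bourdon}, its restriction to $\partial H_\gamma$ extends to an isometric embedding $F_\gamma : H_\gamma\to Y$. We show that these maps are compatible.

\medskip

Let $\ell = \R\times\{x\}$ be a vertical line, with endpoints $\xi_\pm$. For $\eta\in\partial X$ different from $\xi_\pm$ define a function on $\ell$ by
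$$
u_\eta(y) = \log\frac{\rho_y(\eta,\xi_+)}{\rho_y(\eta,\xi_-)} .
$$
By the definition of the visual metrics, $u_\eta$ increases at unit rate as $y$ moves towards $\xi_+$. Moreover $u_\eta-u_{\eta'}$ is the constant $\log[\eta,\eta',\xi_+,\xi_-]$. Define $u_{f(\eta)}$ in the same way on the geodesic $(f(\xi_-),f(\xi_+))$ of $Y$. Since $f$ is Moebius, there is a single isometry $\Phi_\ell$ from $\ell$ to this geodesic with $u_{f(\eta)}\circ\Phi_\ell = u_\eta$ for all $\eta$.

If $\ell\subset H_\gamma$, then $F_\gamma$ satisfies the same identity for $\eta\in\partial H_\gamma$, so $F_\gamma = \Phi_\ell$ on $\ell$. Hence the map $F : X\to Y$ which equals $\Phi_\ell$ on each vertical line $\ell$ restricts to $F_\gamma$ on each $H_\gamma$. It is therefore an isometric embedding with boundary map $f$. $\diamond$

\subsection{Riemannian targets}

\mbox{}

\medskip

\noindent{\bf Proof of Theorem \ref{smooth}:} Apply Proposition \ref{curvature} to the closed manifold $M$, with $E'=0$ and $h\equiv\frac12$. With the metric $G^0$, the disc bundle $E_2$ is compact, has sectional curvatures less than $-1$, and has strictly convex boundary by Lemma \ref{convex}. Let $(N,G_0)$ be the complete manifold obtained from it by Lemma \ref{extension}. It is diffeomorphic to the total space of $S$, and we identify $M$ with the zero section.

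\medskip

Let $\beta$ be a smooth function on $N$ which is equal to $1$ on $E_1$ and is supported in the interior of $E_2$. Put
$$
G_s = G_0 + \beta\,(G^s-G^0).
$$
These tensors agree outside a compact set and depend smoothly on $s$. So for some $0<s_0<1$, and all $s\leq s_0$, they are complete metrics with bounded sectional curvatures less than $-1$. On $E_1$ we have $G_s=G^s$, and $\partial E_1$ is strictly convex by Lemma \ref{convex}. By Proposition \ref{facts}, the universal cover $\widetilde E_1$ of $E_1$ is a CAT(-1) space which embeds isometrically in $Y_s$.

\medskip

By Lemma \ref{tight}, Lemma \ref{lifting} applies to the projection $\widetilde E_1\to X$, with $\hat\gamma = sZ(\dot\gamma)$. We obtain a Moebius embedding
$$
f_s : \partial X\to\partial\widetilde E_1\subset\partial Y_s ,
$$
and it is the boundary map of the zero section. The geodesic of $Y_s$ joining $f_s(\gamma(-\infty))$ to $f_s(\gamma(+\infty))$ is $\hat\gamma$. If $\gamma$ covers a closed geodesic of $M$, then $\hat\gamma$ covers a closed geodesic of $N$ which is homotopic to it and has the same length. This proves (2). For $s=0$ the curves $\hat\gamma$ are the geodesics of $X$ themselves, which proves (1).

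\medskip

Let $s>0$. If $\hat\gamma_1$ and $\hat\gamma_2$ meet, then $\gamma_1$ and $\gamma_2$ pass through a common point with velocities satisfying $Z(v_1)=Z(v_2)$. Thus $v_1=\pm v_2$, and $\gamma_1,\gamma_2$ have the same pair of endpoints. This proves the first assertion of (3). An isometric embedding extending $f_s$ would map two crossing geodesics of $X$ onto intersecting geodesics, so none exists.

Finally, suppose that the inclusion of $M$ is homotopic to a totally geodesic immersion. A suitable lift of this immersion has as image a closed convex $n$-dimensional submanifold of $Y_s$, at finite Hausdorff distance from the zero section. Its boundary at infinity is $f_s(\partial X)$, so it contains every $\hat\gamma$. The union of these curves is the manifold $V_s$, of dimension $2n-1>n$, a contradiction. $\diamond$

\subsection{Closed targets}

\mbox{}

\medskip

\noindent{\bf Proof of Theorem \ref{closed}:} For $m\geq2$, realize $\Hyp^m$ as a sheet of the hyperboloid of the form
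$$
-\sqrt2\,x_0^2+x_1^2+\dots+x_m^2 .
$$
Let $\Gamma_m$ be the group of matrices over $\mathbb Z[\sqrt2]$ which preserve this form and this sheet, and are congruent to the identity modulo $3$. It is discrete and cocompact \cite{borel}, and torsion-free by Minkowski's lemma. Let $M=\Hyp^n/\Gamma_n$, and write $g_{hyp}$ for its hyperbolic metric.

\medskip

We first recall how to embed $M$ with a wide tubular neighbourhood. Given $l\geq1$, the group $\Gamma_n$ is the subgroup of $\Gamma_{n+l}$ fixing the basis vectors $e_{n+1},\dots,e_{n+l}$. Let $\Gamma^{(j)}$ be the subgroup of $\Gamma_{n+l}$ fixing these vectors modulo $3^j$. These subgroups have finite index, and they decrease to $\Gamma_n$.

Given $R>0$, the elements $\gamma\in\Gamma_{n+l}$ with $d(\gamma\Hyp^n,\Hyp^n)\leq2R$ form finitely many double cosets of $\Gamma_n$, because $\Gamma_n$ acts cocompactly on $\Hyp^n$. For large $j$, the only one of them which meets $\Gamma^{(j)}$ is $\Gamma_n$ itself. The $R$-neighbourhood of $M$ in the closed manifold $\Hyp^{n+l}/\Gamma^{(j)}$ is then the product of $M$ with an $l$-ball, with the metric
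$$
dr^2+\cosh^2(r)\,g_{hyp}+\sinh^2(r)\,g_{S^{l-1}} .
$$

\medskip

Now let $g$ be any metric on $M$ with sectional curvatures less than $-1$. Choose $E'$ so that $E=S\oplus E'$ is a trivial bundle, of rank $l$ say. Apply Proposition \ref{curvature} with $h\equiv\frac12$, and then apply Lemma \ref{extension} to $(E_2,G^0)$. We obtain a metric with sectional curvatures less than $-1$ on $M\times\R^l$, which has the form $dr^2+e^{2cr}k$ on $\Sigma\times[1,\infty)$, where $\Sigma=M\times S^{l-1}$.

The hyperbolic tube above, rescaled to have curvature $-c^2$, has the metric $dr^2+e^{2cr}k'_r$, where
$$
k'_r=\frac{(1+e^{-2cr})^2\,g_{hyp}+(1-e^{-2cr})^2\,g_{S^{l-1}}}{4c^2}.
$$
Lemma \ref{interpolation} joins these two metrics over an interval $[T,2T]$. Take $R>2cT$, choose $j$ as above, and let $N=\Hyp^{n+l}/\Gamma^{(j)}$, rescaled to have curvature $-c^2$. Replace the metric on the tube $\{r\leq2T\}$ around $M$ by the one just constructed. The result is a metric $G_0$ on the closed manifold $N$, with sectional curvatures less than $-1$, which contains $(E_2,G^0)$ as a domain.

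\medskip

Define $G_s=G_0+\beta\,(G^s-G^0)$ as in the proof of Theorem \ref{smooth}. By Proposition \ref{facts}(3), the inclusion of $E_1$ in $N$ is $\pi_1$-injective and lifts to an isometric embedding $\widetilde E_1\to Y_s$. This embedding is all that was used about $N$ in proving (1), (2) and (3), so they hold here as well. $\diamond$

\end{document}
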